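\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Nun}{N_{\rm u}}
\newcommand{\Nc}{N_{\rm c}}

\begin{document}

\title{Exact Morse index theorems for non-Hamiltonian systems}
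\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baird, Cornwell, Cox, Jones and Marangell bounded the number of positive eigenvalues of a non-symmetric reaction--diffusion system from below by the number of conjugate points minus a topological correction. We sharpen their inequality to an identity that counts all unstable eigenvalues with multiplicity, needs no invariance hypothesis, and contains the classical Morse index theorem. We then determine when the corrections can be dropped on intervals of every length. Near a constant potential this is decided by an explicit condition on the dispersion relation, which yields open sets of non-Hamiltonian systems obeying the classical theorem. For a linear space of potentials containing the identity, it happens if and only if the system is block triangular with symmetric diagonal blocks. For unrestricted potentials, parity is the only relation between the numbers of conjugate points and unstable eigenvalues.
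\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Morse index theorem counts the unstable eigenvalues of a selfadjoint boundary value problem by following a single path of Lagrangian subspaces. In this paper we ask how much of it survives without a Hamiltonian structure.

Consider the eigenvalue problem
\begin{equation}\label{evp}
\cL v:=Dv''+V(x)v=\lambda v,\qquad v(0)=v(L)=0,
\end{equation}
where $D=\diag(d_1,\dots,d_n)$ is positive and $V\colon[0,L]\to M_n(\R)$ is continuous. Let $\Nun$ be the number of eigenvalues with positive real part, $N_+$ the number of positive real eigenvalues, and $\Nc$ the number of conjugate points in $(0,L)$. All three are counted \emph{with multiplicity}. For symmetric $V$, Morse's theorem \cite{Morse} says that
\begin{equation}\label{morse}
\Nun=N_+=\Nc .
\end{equation}

For general $V$, Baird, Cornwell, Cox, Jones and Marangell \cite[Theorem 4.1]{B} proved
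\begin{equation}\label{old}
\#\{\text{positive eigenvalues}\}\ \geq\ \#\{\text{conjugate points in }(0,L)\}-\fm ,
\end{equation}
where $\fm$ is the generalized Maslov index of a certain loop of subspaces. This falls short of \eqref{morse} in four respects:
\begin{enumerate}
\item the loop must stay in a hyperplane Maslov--Arnold space, and this invariance condition fails at every multiple conjugate point, even for symmetric $V$;
\item multiplicities are ignored;
\item the result is an inequality, and it does not see non-real eigenvalues;
\item $\fm$ depends on the solutions for all $\lambda\ge0$, so conjugate points alone give information only when $\fm$ is controlled in advance.
\end{enumerate}

Our first result, Theorem \ref{thm:index}, settles the first three points. If $0$ is not an eigenvalue, then
\begin{equation}\label{new}
\Nun=\Nc-\fm+2\nu .
\end{equation}
Here $\fm$ is a winding number extending the one in \eqref{old}, and $\nu\ge0$ counts the unstable eigenvalues that fail to lie in the upper half-plane after a small dissipative change of the boundary condition. For real-analytic $V$ there is no further hypothesis, and for smooth $V$ we only need the conjugate points to have finite multiplicity. Both corrections vanish for symmetric $V$.

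Most of our work concerns the fourth point. One would like to have \eqref{morse} itself, for a class of potentials described pointwise and on intervals of every length. We prove three sharp results about this.

\begin{itemize}
\item \emph{Neighbourhoods of a constant} (Theorem \ref{thm:open}). The equality $\Nun=\Nc$ holds for all $L$ and all $V$ uniformly close to a matrix $A$ if and only if $D^{-1}A$ has at most one eigenvalue in $[0,\infty)$ and each $A-\xi^2D$, $\xi\in\R$, has at most one eigenvalue in the closed right half-plane. Moreover, \eqref{morse} holds for every system in which all components but one are strongly damped.
\item \emph{Linear families} (Theorem \ref{thm:linear}). Let $\cV\subseteq M_n(\R)$ be a subspace containing $I$. Then \eqref{morse} holds for all $\cV$-valued potentials if and only if, in some basis, $D$ and $\cV$ are block triangular with symmetric diagonal blocks. Otherwise $\Nc-N_+$ and $\Nun-\Nc$ can each grow linearly in $L$.
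\item \emph{All potentials} (Theorem \ref{thm:parity}). For every $n\ge2$ and every $D$, including $D=I$, all triples with $N_+\le \Nun$ and $\Nc\equiv N_+\equiv\Nun\pmod 2$ occur.
\end{itemize}

The first of these also gives open sets of non-Hamiltonian systems for which the invariance condition is automatic. The lack of such a family is pointed out in \cite[\S4]{B}, and the sufficient condition in \cite[Theorem 5.1]{B} requires diffusion coefficients that grow with $L$. We do not classify arbitrary sets of potentials, nor the linear families satisfying only the weaker inequality $\Nun\ge\Nc$.

\subsection*{Outline of paper}
Section \ref{sec:back} reviews earlier work and fixes notation. In Section \ref{sec:slit} we construct Maslov--Arnold spaces that detect multiplicity, and in Section \ref{sec:count} we prove \eqref{new}. Section \ref{sec:app} contains the two classification theorems. Section \ref{sec:ex} constructs systems with prescribed counts.

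\section{Background and motivation}\label{sec:back}

The operator $\cL$ is the linearization of $u_t=Du_{xx}+F(u)$ about a steady state $\bar u$, with $V=\nabla F(\bar u)$. The potential is symmetric when $F$ is a gradient, but not for the activator--inhibitor models of pattern formation.

The hyperplane index of \cite{B} was introduced for such problems. Howard extended it to renormalized oscillation theory \cite{H1} and to waves on the line \cite{H2}. His main theorems, like \eqref{old}, are lower bounds without multiplicity under invariance assumptions. Portaluri, Wu and Yang \cite{PWY}, building on \cite{MPP}, took a different route. They express the spectral flow through the imaginary axis, and hence the Morse index, as the Brouwer degree of a complex determinant. This degree is a signed count of all crossings of that axis, and they show by example that it need not equal the number of conjugate points. The Turing systems of \cite[\S5.3]{B} give other such examples. Our results identify the families in which examples of this kind exist.

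Let $X(x,\lambda)$ be the matrix solution of $DX''+VX=\lambda X$ with $X(0)=0$ and $X'(0)=I$. In Section \ref{sec:count} we also allow, as in \cite{B}, a Robin condition $Dv'(0)=\Theta v(0)$ with $\Theta\in M_n(\R)$; then $X(0)=I$ and $DX'(0)=\Theta$. Set
\[
E(x,\lambda)=\det X(x,\lambda),
\]
and for real $\lambda$ let $W(x,\lambda)\in Gr_n(\R^{2n})$ be the subspace with frame $(X;DX')$.

The eigenvalues of $\cL$ are the zeros of the entire function $E(L,\cdot)$, and algebraic multiplicity equals order of vanishing \cite{N}. Integration by parts confines the eigenvalues with $\Re\lambda\ge0$ to a bounded set, uniformly over subintervals $(0,x)$; see \cite[Lemma 4.6]{B} for the Robin term. In the Dirichlet case it gives
\begin{equation}\label{bound}
\Re\lambda\le\|V\|_\infty-\pi^2L^{-2}\min d_j,\qquad |\Im\lambda|\le\|V\|_\infty .
\end{equation}
Also, $X$ is asymptotic to $xI$ or $I$ as $x\to0$. We can therefore fix $\lambda_\infty$ and $\delta>0$ such that, for $x\in(0,L]$ and $\lambda\ge0$,
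\begin{equation}\label{sides}
E(x,\lambda)>0\quad\text{if }x\le\delta\text{ or }\lambda\ge\lambda_\infty .
\end{equation}
We write $Q=[\delta,L]\times[0,\lambda_\infty]$ and orient $\partial Q$ counterclockwise.

\begin{define}
A point $x_*\in(0,L]$ is \emph{conjugate} if $E(x_*,0)=0$. It has \emph{multiplicity} $k\in\mathbb N$ if $E(x_*+h,0)=ch^k+o(|h|^k)$ with $c\neq0$. When every conjugate point has a finite multiplicity, $\Nc$ is the sum of the multiplicities in $(0,L)$.
\end{define}

For symmetric problems this is the usual multiplicity $\dim\ker X(x_*,0)$, as we check in Section \ref{sec:prelim}. For real-analytic $V$ the number $\Nc$ is always defined. For smooth $V$ it need not be, because conjugate points can fill an interval \cite{He,PT}.

\section{Slit Maslov--Arnold spaces}\label{sec:slit}

We first recall the terminology of \cite{B}. Let $P=\{0\}\times\R^n$. The \emph{train} $\cZ$ consists of the $W\in Gr_n(\R^{2n})$ with $W\cap P\ne\{0\}$, and $\cZ^1$ is the hypersurface where this intersection is a line. A smooth loop is \emph{sufficiently generic} if it meets $\cZ$ only in $\cZ^1$, and transversely. A \emph{Maslov--Arnold (MA) space} is a subset of the Grassmannian, together with an integral class $\alpha\in H^1$ of infinite order and a co-orientation of its part of $\cZ^1$, such that $\alpha$ computes the signed intersection number of every sufficiently generic loop with $\cZ$. The value of $\alpha$ on a loop is its \emph{index}.

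To a subspace $W$ with frame $(X;Y)$ we attach the real polynomial
\[
p_W(t)=\det(X+tD^{-1}Y),
\]
defined up to a nonzero real factor. The numbers $p_W(0)$ and $p_W'(0)$ are the values of the forms $\omega_1,\omega_2$ of \cite[\S4.2]{B}. Thus the hyperplane space used in \eqref{old} is
\[
\cM=\{W:\ \zeta(W):=p_W(0)+ip_W'(0)\neq0\}.
\]
By \cite[Theorem 3.4]{B} it is an MA space, whose index is the winding number of $\bar\zeta/\zeta$. Note that $W(x,\lambda)\in\cM$ if and only if $(E,E_x)\ne(0,0)$. The invariance condition for \eqref{old} is $W(\partial Q)\subseteq\cM$.

The polynomial $p_W$ vanishes at $0$ to order at least $\dim\ker X=\dim(W\cap P)$. We call $W$ \emph{regular} if equality holds.

\begin{define}
For $\epsilon>0$ the \emph{slit space} is
\[
\cS_\epsilon=\{W\text{ regular}:\ p_W(is)\ne0\text{ for }0<s\le\epsilon\}.
\]
The maps $\phi_s(W)=\overline{p_W(is)}/p_W(is)$, $0<s\le\epsilon$, from $\cS_\epsilon$ to $S^1$ are homotopic, and we let $\alpha\in H^1(\cS_\epsilon;\Z)$ be the class they define.
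\end{define}

\begin{theorem}\label{thm:slit}
For every $n$, the set $\cS_\epsilon$ is a dense MA space. It contains the Lagrangian Grassmannian $\Lambda(n)$, on which $\alpha$ restricts to the Maslov class. Each compact subset of $\cM$ lies in $\cS_\epsilon$ for small $\epsilon$, and the two indices agree on loops in $\cM\cap\cS_\epsilon$.
\end{theorem}

For $n=2$ a dense extension of $\Lambda(n)$ was constructed in \cite[Theorem 6.2]{B}. In a chart it removes the matrices with purely imaginary spectrum, and our definition generalizes that idea.

\begin{proof}
On a compact subset of $\cM$, using orthonormal frames, we have
\[
p_W(is)=p_W(0)+isp_W'(0)+O(s^2),\qquad |p_W(0)+isp_W'(0)|\ge cs .
\]
Hence for small $s$ the map $\phi_s$ is defined there and is homotopic to $\bar\zeta/\zeta$. Elements of $\cM$ are regular, so the last assertion follows. Regularity also gives $\cZ^1\cap\cS_\epsilon\subseteq\cM$. A sufficiently generic loop in $\cS_\epsilon$ therefore lies in $\cM$, and $\alpha$ computes its intersection number for the co-orientation inherited from $\cM$.

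If $W$ is Lagrangian, so is the frame $(D^{1/2}X;D^{-1/2}Y)$. After a change of frame it equals $(O\cos\theta;O\sin\theta)$, with $O$ orthogonal and $\theta$ diagonal. Then $p_W$ is a multiple of $\prod_j(\cos\theta_j+t\sin\theta_j)$, so $W\in\cS_\epsilon$ for every $\epsilon$. In these coordinates $\phi_1$ is the conjugate of Arnold's map $\operatorname{Det}^2$, which generates $H^1(\Lambda(n);\Z)\cong\Z$ \cite{A}. So $\alpha$ restricts to the Maslov class, with the orientation just chosen, and has infinite order.

Finally, $\cS_\epsilon$ contains every subspace with a frame $(I;Y)$ such that $D^{-1}Y$ has no imaginary eigenvalue. These are dense.
\end{proof}

\section{Counting unstable eigenvalues with multiplicity}\label{sec:count}

Let $\cL^s$ be the operator obtained by replacing $v(L)=0$ with
\[
v(L)+isv'(L)=0,\qquad s>0 .
\]
Its eigenvalues are the zeros of $\det(X+isX')(L,\cdot)$. An eigenvalue $\lambda_0$ of $\cL$ of multiplicity $a$ splits into $a$ eigenvalues $\lambda_j(s)$ of $\cL^s$. These are Puiseux series in $s$, so each $\Im\lambda_j(s)$ is identically zero or has a fixed sign for small $s$. Call a branch \emph{positive} if $\Im\lambda_j(s)>0$ and \emph{nonpositive} otherwise.

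The \emph{signature} $\sigma(\lambda_0)$ is the number of positive branches minus the number of nonpositive ones. We let $\nu$ be the total number of nonpositive branches issuing from eigenvalues with $\Re\lambda_0>0$. This is modelled on the Krein signature, which plays a similar role in Hamiltonian eigenvalue counts \cite{KKS}.

Our hypothesis on conjugate points is the following.
\begin{itemize}
\item[(H)] For some integer $r\ge1$, we have $V\in C^{\max(r-2,0)}$, and each conjugate point $x_*$ has multiplicity at most $r-1+\dim\ker X(x_*,0)$.
\end{itemize}
It holds for every real-analytic $V$, for every smooth $V$ for which $\Nc$ is defined, and for every continuous $V$ whose conjugate points are at most double.

Suppose (H) holds and $L$ is not conjugate. Choose a continuous real function $\chi$, equal to $1$ near each conjugate point and to $0$ at $L$, and put
\[
E_s(x,\lambda)=\det\Big(X+isX'+\chi(x)\sum_{j=2}^r\frac{(is)^j}{j!}\,\partial_x^jX\Big).
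\]
We define $\fm$ to be $-2$ times the winding number about $0$ of $E_s(x,\lambda+i\eta)$ along $\partial Q$, for $0<\eta\ll s\ll1$.

\begin{theorem}\label{thm:index}
Impose a Dirichlet or Robin condition at $0$ and a Dirichlet condition at $L$. Assume that $0$ is not an eigenvalue of $\cL$.
\begin{enumerate}
\item If {\rm(H)} holds, then $\fm$ is well defined and independent of $r$ and $\chi$, and
\begin{equation}\label{identity}
\sum_{\lambda_0>0}\sigma(\lambda_0)=\Nc-\fm,\qquad \Nun=\Nc-\fm+2\nu .
\end{equation}
In particular, $N_+\ge|\Nc-\fm|$.
\item If $W(\partial Q)\subseteq\cS_\epsilon$ for some $\epsilon$, then {\rm(H)} holds and $\fm$ is the index of this loop. If $W(Q)\subseteq\cS_\epsilon$, then $\fm=0$.
\item If $W(\partial Q)\subseteq\cM$, then $\fm$ is the hyperplane index of \cite{B}, and $|\sigma(\lambda_0)|\le1$ for every positive eigenvalue $\lambda_0$. Hence \eqref{identity} implies \eqref{old}.
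\item If $V$ and $\Theta$ are symmetric, then $\fm=\nu=0$. Hence \eqref{identity} reduces to \eqref{morse}.
\end{enumerate}
\end{theorem}

For example, at the Turing threshold studied in \cite[\S5.3]{B} there are no positive eigenvalues, and there is a double conjugate point at each multiple of some $L_*$. The hyperplane index is undefined for $L\ge L_*$, whereas \eqref{identity} gives $\fm=2\lfloor L/L_*\rfloor$ whenever $L/L_*\notin\Z$.

\subsection{Behaviour at a conjugate point}\label{sec:prelim}

\begin{lemma}\label{lem:taylor}
If {\rm(H)} holds and $x_*<L$ has multiplicity $k$, then there is a real $c\ne0$ such that
\[
E_s(x_*+h,0)=cz^k(1+o(1))\qquad\text{as }z=h+is\to0 .
\]
\end{lemma}

\begin{proof}
The function $X(\cdot,0)$ is $C^r$. Let $T(h)$ be its Taylor polynomial of degree $r$ at $x_*$. The $j$th derivative of the remainder is $o(|h|^{r-j})$, so the matrix defining $E_s(x_*+h,0)$ equals $T(z)+o(|z|^r)$.

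Let $g=\dim\ker X(x_*,0)$. After multiplying on the right by a constant matrix of determinant one, $g$ columns of both matrices are $O(|z|)$. Exchanging the columns one at a time gives
\begin{equation}\label{taylor}
E_s(x_*+h,0)=\det T(z)+o(|z|^{r+g-1}).
\end{equation}
Since $k\le r+g-1$, setting $s=0$ shows that the lowest term of the polynomial $\det T(z)$ is $cz^k$. The lemma now follows from \eqref{taylor}.
\end{proof}

With $r=1$ and $s=0$, the expansion \eqref{taylor} holds for any continuous $V$, and $\det T=p_{W(x_*,0)}$. Consequently, \emph{if $W(x_*,0)$ is regular, then $x_*$ has multiplicity $\dim\ker X(x_*,0)$}. By Theorem \ref{thm:slit} this applies to all symmetric problems.

\subsection{Computing the winding number}

\begin{proof}[Proof of Theorem \ref{thm:index}]
We compute the change of $\arg E_s(x,\lambda+i\eta)$ along $\partial Q$ as $\eta\to0$ and then $s\to0$. On a closed arc where $E\ne0$ the change tends to zero, since $E$ is real. By \eqref{sides}, only small arcs around the conjugate points and the positive eigenvalues contribute.

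By Lemma \ref{lem:taylor}, a conjugate point of multiplicity $k$ contributes $-k\pi$. Near a positive eigenvalue $\lambda_0$, Weierstrass preparation gives
\[
E_s(L,\lambda)=e(\lambda,s)\prod_j(\lambda-\lambda_j(s)),
\]
where $e$ is nonzero, and is real for real $\lambda$ when $s=0$. Take $\eta$ smaller than every positive $\Im\lambda_j(s)$. The path $\lambda+i\eta$ then passes below the positive branches and above the nonpositive ones, so the contribution is $\pi\sigma(\lambda_0)$.

The total change is a multiple of $2\pi$ and tends to $\pi(\sum\sigma-\Nc)$, so it eventually equals this limit. This proves the first identity and shows that $\fm$ does not depend on the choices. Exactly half of the branches from non-real unstable eigenvalues are nonpositive, by conjugation symmetry. Thus $\Nun=\sum_{\lambda_0>0}\sigma(\lambda_0)+2\nu$, which completes (1).

In (2) every conjugate point is regular, so we may take $r=1$. Then $E_s=p_W(is)$ has no zero on $\partial Q$, so we may take $\eta=0$, and $\fm$ is the winding number of $\phi_s\circ W$. If $W(Q)\subseteq\cS_\epsilon$, the loop is contractible.

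In (3) the indices agree by Theorem \ref{thm:slit}. Near $\lambda_0$ the function $\Im E_s(L,\lambda)=sE_x(L,\lambda)+O(s^2)$ has a fixed sign, so the argument changes by at most $\pi$.

In (4) we have $W(Q)\subseteq\Lambda(n)$, so $\fm=0$. An eigenfunction $v$ of $\cL^s$ satisfies $\Im\lambda\int|v|^2=s\langle Dv'(L),v'(L)\rangle$. This is positive, since $v'(L)=0$ would force $v=0$. Hence $\nu=0$.
\end{proof}

\section{Reaction--diffusion systems with no correction term}\label{sec:app}

From now on both boundary conditions are Dirichlet. We determine when the uncorrected theorem holds for all $L$, first near a constant potential (Section \ref{sec:open}) and then on a linear space of potentials (Section \ref{sec:linear}). Eigenvalues of matrices are counted with algebraic multiplicity, and $0$ is allowed to be an eigenvalue of $\cL$.

\subsection{Systems near a homogeneous equilibrium}\label{sec:open}

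\begin{define}
A matrix $A\in M_n(\R)$ has \emph{at most one open channel} if $D^{-1}A$ has at most one eigenvalue in $[0,\infty)$ and, for every $t\ge0$, the matrix $A-tD$ has at most one eigenvalue with nonnegative real part.
\end{define}

When $D=I$ this simply says that $A$ has at most one eigenvalue with nonnegative real part.

\begin{theorem}\label{thm:open}
For $A\in M_n(\R)$ the following are equivalent:
\begin{enumerate}
\item there is an $\epsilon>0$ such that $\Nun=\Nc$ for every $L>0$ and every continuous $V$ with $\|V-A\|_\infty\le\epsilon$;
\item $A$ has at most one open channel.
\end{enumerate}
If $A-\mu I$ has at most one open channel for every $\mu\ge0$, then $\epsilon$ can be chosen so that, in addition, all unstable eigenvalues are real and simple and $W(x,\lambda)\in\cM$ for all $x\in(0,L]$ and $\lambda\ge0$.
\end{theorem}

The point is that $\epsilon$ does not depend on $L$. The three counts are unchanged when $V(x)$ on $[0,L]$ is replaced by $\gamma^{-1}V(x/\sqrt\gamma)$ on $[0,\sqrt\gamma L]$. Taking $A=-\diag(0,1,\dots,1)$ therefore gives the following.

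\begin{cor}
There is a constant $K$, depending only on $D$, such that \eqref{morse} holds on every interval for
\[
V(x)=V_0(x)-\gamma\diag(0,1,\dots,1),
\]
whenever $V_0$ is a continuous real potential and $\gamma> K\|V_0\|_\infty$.
\end{cor}

By Theorem \ref{thm:parity}, one cannot leave two components undamped.

In the next two lemmas, $K$ denotes constants depending only on the fixed matrices involved.

\begin{lemma}\label{lem:green}
Suppose the matrix $B$ has no eigenvalue in $(-\infty,0]$. There is a $\kappa>0$ such that, for all $\ell>0$, $x_0\in[0,\ell]$ and $v\in C^2[0,\ell]$ with $v(0)=v(\ell)=0$,
\[
\|v\|_*+\|v'\|_*\le K\|v''-Bv\|_*,\qquad\text{where }\|f\|_*=\max_{[0,\ell]}e^{-\kappa|x-x_0|}|f(x)| .
\]
\end{lemma}

\begin{proof}
Extend $v$ and $f=v''-Bv$ to odd $2\ell$-periodic functions. Then $v=G*f$, where $G(x)=-\frac12B^{-1/2}e^{-|x|B^{1/2}}$ and $B^{1/2}$ has spectrum in the open right half-plane. For small $\kappa$ we have $|G|+|G'|\le Ke^{-2\kappa|x|}$. Folding $\R$ onto $[0,\ell]$ does not increase the distance to $x_0$, so $|f(x)|\le\|f\|_*e^{\kappa|x-x_0|}$ on $\R$. The estimate follows.
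\end{proof}

Applying this to $B=D^{-1}(\lambda_0I-A)$ and absorbing a small perturbation, we obtain:
\begin{itemize}
\item[($*$)] If $\lambda_0$ is not an eigenvalue of any $A-tD$ with $t\ge0$, then there is an $\epsilon>0$ such that $E(\ell,\lambda)\ne0$ whenever $\ell>0$, $|\lambda-\lambda_0|<\epsilon$ and $\|V-A\|_\infty\le\epsilon$.
\end{itemize}
If $A$ has at most one open channel, this applies to every non-real $\lambda_0$ with $\Re\lambda_0\ge0$. Near $\lambda=0$ we reduce to a scalar equation by an argument of Lyapunov--Perron type.

\begin{lemma}\label{lem:key}
Suppose $A$ has at most one open channel and $\rho>0$ is sufficiently small. If $\|V-A\|_\infty\le\rho^2$ and $E(\ell,\lambda)=0$ with $\ell>0$ and $|\lambda|<\rho$, then $\lambda$ is real and $E_xE_\lambda<0$ at $(\ell,\lambda)$.
\end{lemma}

\begin{proof}
By ($*$) we may assume that $D^{-1}A$ has an eigenvalue $t_0\ge0$, necessarily simple. Choose a real basis in which $-D^{-1}A=\diag(-t_0,B)$, where $B$ has no eigenvalue in $(-\infty,0]$. Let $M$ be the matrix of $D^{-1}$ in this basis. The equation becomes
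\begin{equation}\label{split}
y''=\big(\diag(-t_0,B)+\lambda M+Z(x)\big)y,\qquad y=(u,v)\in\C\times\C^{n-1},\quad |Z|\le K\rho^2 .
\end{equation}
The change of basis conjugates $X$ and leaves $E$ unchanged.

We claim that $b:=M_{11}$ is positive. The eigenvalue $t(\lambda)$ of $D^{-1}(A-\lambda I)$ near $t_0$ has $t'(0)=-b$. Its inverse function is the eigenvalue $\lambda(t)$ of $A-tD$ near $0$, which is simple and hence differentiable. So $b\ne0$. For $t>t_0$ the matrix $A-tD$ has no eigenvalue on the imaginary axis, and for large $t$ it is stable. It is therefore stable for all $t>t_0$. Thus $\lambda(t)<0$ for $t>t_0$, and $b>0$.

\emph{Step 1: reduction.} Let $|\lambda|<2\rho$, and consider the solutions of \eqref{split} with $v(0)=v(\ell)=0$. They form a space of dimension at least two. Write $U=(u,u')$ and fix $x_0\in[0,\ell]$. Lemma \ref{lem:green} gives $\|v\|_*+\|v'\|_*\le K\rho\|u\|_*$. Variation of constants from $x_0$ for $u''+t_0u$, whose kernel is bounded by $|x-x'|$, gives $\|u\|_*\le K|U(x_0)|+K\rho\|u\|_*$. For small $\rho$ we conclude that
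\begin{equation}\label{slave}
|v(x_0)|+|v'(x_0)|\le K\rho\,|U(x_0)|\qquad\text{for every }x_0\in[0,\ell].
\end{equation}
Thus $y\mapsto U(x_0)$ is injective on this space, and hence is an isomorphism onto $\C^2$. By Cramer's rule its inverse is continuous in $x_0$ and holomorphic in $\lambda$. Substituting for $v$ in the first row of \eqref{split} yields
\[
u''=(-t_0+b\lambda+p)u+qu',\qquad |p(x,\lambda)|+|q(x,\lambda)|\le K\rho^2 ,
\]
where $p$ and $q$ are holomorphic in $\lambda$ and real for real $\lambda$. Cauchy's estimate gives $|\Im p|+|\Im q|\le K\rho|\Im\lambda|$ for $|\lambda|<\rho$.

\emph{Step 2: reality.} Let $y$ be an eigenfunction, so that $u(0)=u(\ell)=0$ and $u\not\equiv0$. With $w=\exp(-\int\Re q)$, integration by parts gives
\[
-\int w|u'|^2=\int w\big((-t_0+b\lambda+p)|u|^2+i(\Im q)u'\bar u\big).
\]
The real part shows that $\int w|u'|^2\le K\int w|u|^2$. The imaginary part then shows that $b|\Im\lambda|\le K\rho|\Im\lambda|$. So $\lambda$ is real.

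\emph{Step 3: direction of crossing.} An eigenfunction is determined by $u'(0)$, so $X(\ell,\lambda)$ has rank $n-1$. Take $y$ real. Let $z=(\tilde u,\tilde v)$ be a nonzero real solution of the transpose of \eqref{split} with $z(\ell)=0$ and $z'(\ell)^TX(\ell)=0$. The Wronskian $z^TX'-z'^TX$ is constant and vanishes at $\ell$, so $z(0)=0$. The adjugate of $X(\ell)$ is $c\,y'(0)z'(\ell)^T$ for some real $c\ne0$. Jacobi's formula and the identity $(z^TX_\lambda'-z'^TX_\lambda)'=z^TMX$ now give
\begin{equation}\label{derivs}
E_x=c\,z'(\ell)^Ty'(\ell),\qquad E_\lambda=-c\int_0^\ell z^TMy .
\end{equation}

The estimate \eqref{slave} also holds for $z$, with $\tilde U=(\tilde u,\tilde u')$, and neither $U$ nor $\tilde U$ vanishes anywhere. Since $z^Ty'=z'^Ty$, we have $|\tilde uu'-\tilde u'u|\le K\rho^2|U||\tilde U|$. Hence
\[
\tilde U=\theta\,\big(U+O(\rho^2)|U|\big),\qquad \theta:=\langle\tilde U,U\rangle/|U|^2 ,
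\]
and the continuous function $\theta$ has no zeros. We may assume $\theta>0$. Then $z'(\ell)^Ty'(\ell)>0$, and
\[
z^TMy=\theta\big(bu^2+O(\rho)|U|^2\big).
\]
The identity $\int\tilde u'u'=-\int\tilde uu''$ reads $\int\theta u'^2=t_0\int\theta u^2+O(\rho)\int\theta|U|^2$. It follows that $\int\theta|U|^2\le K\int\theta u^2$. Therefore $\int z^TMy>0$ for small $\rho$, and \eqref{derivs} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Assume (2). By \eqref{bound}, ($*$), Lemma \ref{lem:key} and compactness, we can choose $\epsilon$ so that $0$ is the only possible zero of $E(\ell,\cdot)$ on the imaginary axis, for every $\ell$. The zeros with $\Re\lambda\ge0$ stay bounded, and there are none for small $\ell$. As $\ell$ increases, the number of unstable eigenvalues therefore changes only at conjugate points. Each conjugate point is simple, and there a simple eigenvalue crosses $0$ with velocity $-E_x/E_\lambda>0$. This proves (1).

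For the final assertion, cover the compact set $\{0\le\Re\lambda\le|A|+1,\ |\Im\lambda|\le|A|+1\}$ by finitely many discs, using ($*$) at non-real points and Lemma \ref{lem:key} for $A-\mu I$ at real points $\mu$. For small $\epsilon$, every zero of $E(\ell,\cdot)$ with $\Re\lambda\ge0$ is then real and has $E_xE_\lambda\ne0$.

Now assume (1), and let $|A'-A|<\epsilon$. For $t>0$, let $f(t)$ be the number of eigenvalues of $A'-tD$ with positive real part, and $g(t)$ the number of eigenvalues of $D^{-1}A'$ in $(t,\infty)$. For the constant potential $A'$, expansion in sines gives $\Nun=\sum_{k\ge1}f(k^2\pi^2/L^2)$. Also $E(x,0)=\prod_j\sin(\sqrt{t_j}x)/\sqrt{t_j}$, where the $t_j$ are the eigenvalues of $D^{-1}A'$, so $\Nc=\sum_{k\ge1} g(k^2\pi^2/L^2)$. Hence
\[
\sum_{k\ge1}(f-g)(k^2t)=0\qquad\text{for all }t>0 .
\]
The function $f-g$ vanishes for large $t$, and if it vanishes on $(T,\infty)$, then it vanishes on $(T/4,\infty)$. So $f=g$.

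We claim that $g\le1$. If not, a small change of $A'$ makes two eigenvalues $t_1,t_2$ positive and simple, with $\sqrt{t_1/t_2}$ rational. The functions $\varphi_j=\sin(\sqrt{t_j}x)/\sqrt{t_j}$, $j=1,2$, then have a common zero $x_*>0$. Choose $L>x_*$ so that $\cL$ has no imaginary eigenvalue. This excludes only countably many $L$, because $\prod_{i,j}(\lambda_i+\lambda_j)$, formed from the eigenvalues of $A'-tD$, is a nonzero polynomial in $t$.

Let $J$ act as $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the eigenvectors for $t_1,t_2$, and as zero on the invariant complement. Consider the analytic potential
\[
V=A'+\eta\,\varphi_1\varphi_2\,DJ .
\]
For small $\eta$ the number $\Nun$ is unchanged. Only one $2\times2$ block of $X(\cdot,0)$ depends on $\eta$. Put $a_j=\varphi_j'(x_*)=\pm1$ and $\beta=\int_0^{x_*}\varphi_1^2\varphi_2^2>0$. By variation of constants, this block at $x_*+h$ is
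\[
\begin{pmatrix}a_1h&a_1\beta\eta\\-a_2\beta\eta&a_2h\end{pmatrix}+O(h^2+\eta^2).
\]
Its determinant is $a_1a_2(h^2+\beta^2\eta^2)(1+o(1))$, so the double zero at $x_*$ disappears when $\eta\ne0$. By Hurwitz's theorem no zeros are gained elsewhere. Thus $\Nc$ decreases, contradicting (1).

So $f=g\le1$ for all $A'$ near $A$. Taking $A'=A+\eta D$ and $A'=A+\eta I$ with small $\eta>0$ gives the two conditions in (2); the case $t=0$ follows by continuity.
\end{proof}

\subsection{Linear families of potentials}\label{sec:linear}

\begin{define}
A subspace $\cV\subseteq M_n(\R)$ is \emph{triangular-symmetric} if, in some basis of $\R^n$, the matrix $D$ and all elements of $\cV$ are block upper triangular, with the same block sizes and with symmetric diagonal blocks.
\end{define}

\begin{theorem}\label{thm:linear}
Let $\cV\subseteq M_n(\R)$ be a subspace containing $I$.
\begin{enumerate}
\item If $\cV$ is triangular-symmetric, then $\Nun=N_+=\Nc$ for every $L$ and every continuous $V\colon[0,L]\to\cV$.
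\item If not, there are $\gamma>0$ and a bounded continuous $V\colon[0,\infty)\to\cV$ such that, on $[0,L]$ for all large $L$,
\[
\Nc-N_+\ge\gamma L\ \text{ for }V,\qquad \Nun-\Nc\ge\gamma L\ \text{ for }V-I .
\]
\end{enumerate}
\end{theorem}

It is not enough for the matrices in $\cV$ to have real eigenvalues. In terms of matrix units, every element of the span of $I$, $e_{12}+e_{23}$ and $e_{21}-e_{32}$ in $M_3(\R)$ has a single real eigenvalue. But this space is irreducible and contains nonzero nilpotents, so it falls under (2).

The proof of (2) has three steps. We find a non-real eigenvalue in the Jordan algebra generated by $\cV$ and $D$. We then build a potential that displays this eigenvalue at $\lambda=1$ and is invisible at $\lambda=0$. Finally, we amplify the discrepancy with a long constant tail.

A \emph{Jordan algebra} here means a real space of matrices that contains $I$ and is closed under squaring. It is then closed under $AB+BA$, under $ABA$, and under polynomials in one element. The first lemma belongs to the classical theory of these algebras, but we include a proof.

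\begin{lemma}\label{lem:jordan}
If all elements of a Jordan algebra $\cJ\subseteq M_n(\R)$ have real spectrum, then in some basis they are block upper triangular with symmetric diagonal blocks.
\end{lemma}

\begin{proof}
Passing to the factors of a composition series, we may assume that $\cJ$ acts irreducibly. The form $\tr(AB)$ is positive semidefinite on $\cJ$. Let $\mathcal N$ be its null space. If $N\in\mathcal N$, then $\tr N^k=0$ for all $k\ge1$, so $N$ is nilpotent. Moreover, $NA+AN\in\mathcal N$ for all $A\in\cJ$.

By Jacobson's theorem on weakly closed sets \cite[Ch.~II, \S2]{J}, a space of nilpotent matrices closed under $AB+BA$ has a nonzero common kernel. The common kernel of $\mathcal N$ is $\cJ$-invariant, since $NA\xi=(NA+AN)\xi=0$ on it. Hence $\mathcal N=0$.

So $\tr(AB)$ is an inner product and $\cJ$ has no nonzero nilpotents. The nilpotent part and the spectral projections of a matrix are polynomials in it. Therefore $\cJ$ is spanned by involutions. The group $\Gamma$ generated by the involutions in $\cJ$ acts on $\cJ$ by conjugation, preserving the inner product.

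Suppose $\Gamma$ is unbounded. Along some sequence with $|g_k|\to\infty$, we have $g_k/|g_k|\to g$, and conjugation by $g_k$ converges to an isometry $\iota$ of $\cJ$. Then $g\ne0$ is singular, because $\det g_k=\pm1$. Also $gA=\iota(A)g$ for $A\in\cJ$, so $\ker g$ is invariant, a contradiction. Thus $\Gamma$ has compact closure and preserves an inner product on $\R^n$. Orthogonal involutions are symmetric, which completes the proof.
\end{proof}

Let $T(\lambda)$ be the transfer matrix of $\cL v=\lambda v$ across the interval, acting on $(v,Dv')$. The next proof follows the controllability argument of Jurdjevic and Sussmann \cite{JS} for systems with recurrent drift.

\begin{lemma}\label{lem:control}
Let $\cJ$ be the Jordan algebra generated by $\cV$ and $D$, and let $R\in\cJ$. There are $L_1>0$ and a polynomial $V\colon[0,L_1]\to\cV$ with $V(L_1)=2I$ such that
\[
T(0)=\begin{pmatrix}I&0\\0&I\end{pmatrix},\qquad T(1)=\begin{pmatrix}I&R\\0&I\end{pmatrix}.
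\]
\end{lemma}

\begin{proof}
Embed $M_n(\R)$ diagonally in the algebra $M_n(\R)\times M_n(\R)$, and put $e=(0,I)$. For $S$ in this algebra write
\[
S^+=\begin{pmatrix}0&S\\0&0\end{pmatrix},\qquad S^-=\begin{pmatrix}0&0\\S&0\end{pmatrix}.
\]
The pair $\mathbf T=(T(0),T(1))$ solves $\mathbf T'=a_{V(x)}\mathbf T$, where $a_V=(D^{-1})^++(e-V)^-$. Let $\fg$ be the Lie algebra generated by the $a_V$ with $V\in\cV$. Let $G$ be the corresponding connected matrix group, with its Lie group topology.

\emph{Step 1: the Lie algebra.} Taking differences gives $\cV^-\subseteq\fg$, so $H=[a_0,I^-]=\diag(D^{-1},-D^{-1})$ lies in $\fg$. Let $P_d$ be the spectral projection of $D$ for the eigenvalue $d$. The terms of
\[
a_0=\sum_d d^{-1}P_d^++\sum_d(eP_d)^-
\]
are eigenvectors of $\operatorname{ad}H$ with distinct eigenvalues $\pm2/d$, so each lies in $\fg$. Decomposing $I^-$ in the same way gives $P_d^-\in\fg$. In particular, $I^+$, $e^-$ and $D^-$ lie in $\fg$. The identities
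\[
[S^-,[S^-,I^+]]=-2(S^2)^-,\qquad [I^+,[I^+,S^-]]=-2S^+
\]
show that $\{S:S^-\in\fg\}$ is a Jordan algebra, and that $S^+\in\fg$ for each of its elements. This algebra contains $\cV$, $D$ and $e$, hence $\cJ\times\cJ$. So the target $g=\exp (eR)^+$ belongs to $G$.

\emph{Step 2: density.} Let $\Sigma\subseteq G$ be the semigroup of values of $\mathbf T$ for step potentials, on intervals of any length. Its closure contains $\lim_{t\downarrow0}\exp(ta_{V/t})=\exp(-V^-)$ for all $V\in\cV$. Next, $a_{2I}$ is the sum of the commuting elements
\[
d^{-1}(eP_d)^+-(eP_d)^-,\qquad d^{-1}((I-e)P_d)^+-2((I-e)P_d)^-
\]
of $\fg$, each of which generates a circle. A closed subsemigroup of a torus is a group, so $\overline\Sigma$ contains $\exp(ta_{2I})$ for all real $t$. These one-parameter groups generate $G$, and therefore $\overline\Sigma=G$.

\emph{Step 3: exact control.} Among the maps
\[
F(t)=\exp(t_ma_{V_m})\cdots\exp(t_1a_{V_1}),\qquad t_i>0,\ V_i\in\cV,
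\]
choose one of the largest possible rank, attained on an open set $\Omega$. Every right-invariant field $a_V$ is tangent to its local image, since otherwise one more factor would raise the rank. The brackets of these fields are then tangent too, so the rank is $\dim G$. (This is Krener's argument \cite{K}.)

By density there is an $h\in\Sigma$ with $g\in hF(\Omega)$. Freezing some of the $t_i$, we obtain a closed ball of step potentials on which $\mathbf T$ is a diffeomorphism onto a neighbourhood of $g$. After rescaling their intervals to $[0,1]$, they form a continuous family in $L^1([0,1];\cV)$. Polynomials with final value $2I$ form a dense affine subspace of this space. Using a partition of unity, we can approximate the family uniformly by a continuous family of such polynomials. The map $\mathbf T$ changes uniformly little, so by Brouwer degree it still attains $g$.
\end{proof}

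Put $\Delta=D^{-1/2}$ and $\tau=\tr\Delta$. Suppose $V$ is continuous on $[0,\infty)$ and equals $cI$ for $x\ge L_1$, where $c>0$. Then $E(L_1+\ell,c-k^2)=\Phi(k\ell,k)$, where
\[
\Phi(z,k)=\det\big(\cos(z\Delta)\,X(L_1,c-k^2)+\sin(z\Delta)(k\Delta)^{-1}X'(L_1,c-k^2)\big).
\]
As a function of $z$ this is an exponential sum, with frequencies in a fixed finite subset of $[-\tau,\tau]$.

\begin{lemma}\label{lem:tail}
On $[0,L_1+\ell]$ we have $\Nun=\tau\sqrt c\,\ell/\pi+o(\ell)$ as $\ell\to\infty$. Suppose, moreover, that $\Phi(\cdot,k_0)$ has an isolated non-real zero. Then there is a $\gamma>0$ such that, for large $\ell$:
\begin{enumerate}
\item if $0<k_0<\sqrt c$, then $\Nun-N_+\ge\gamma\ell$;
\item if $k_0=\sqrt c$, then the conjugate points in $(L_1,L_1+\ell)$ have total multiplicity at most $(\tau\sqrt c/\pi-\gamma)\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\notin(-\infty,c]$ let $\mu=\sqrt{\lambda-c}$, with $\Re\mu>0$. Then
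\[
E(L_1+\ell,\lambda)=2^{-n}e^{\tau\mu\ell}\big(\det(X+(\mu\Delta)^{-1}X')(L_1,\lambda)+o(1)\big).
\]
The determinant on the right is nonzero for real $\lambda>\|V\|_\infty$, since a zero would give a decaying Dirichlet eigenfunction on the half-line. So $\ell^{-1}\log|E(L_1+\ell,\cdot)|$ converges almost everywhere to $\tau\Re\sqrt{\lambda-c}$.

These functions are subharmonic and locally uniformly bounded above. Every sequence of such functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. The convergence therefore holds in $L^1_{\rm loc}$. Taking Laplacians, the eigenvalue counting measures, divided by $\ell$, converge weakly to $\tau\,d\lambda/(2\pi\sqrt{c-\lambda})$ on $(-\infty,c)$. Together with \eqref{bound}, this gives the asymptotics of $\Nun$.

Choose a closed disc $B$, disjoint from $\R$, that contains a zero of $\Phi(\cdot,k_0)$ and has $|\Phi(\cdot,k_0)|\ge3\eta>0$ on its boundary. By almost periodicity there is a relatively dense set of real numbers $T$ for which the discs $B+T$ are disjoint and
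\[
|\Phi(z+T,k_0)-\Phi(z,k_0)|<\eta\qquad\text{on }B .
\]
By Rouch\'e's theorem each $B+T$ contains a zero of $\Phi(\cdot,k_0)$. On the other hand, a nonzero exponential sum with frequencies in $[-\tau,\tau]$ has at most $\tau R/\pi+O(1)$ zeros with $0\le\Re z\le R$ \cite{La}. Taking $R=\sqrt c\,\ell$ and subtracting the non-real zeros proves (2).

For (1), choose $\eta'>0$ so that $|\Phi(z,k)-\Phi(z,k_0)|<\eta$ whenever $z\in B+\R$ and $|k-k_0|<2\eta'$. For large $\ell$, Rouch\'e's theorem gives a zero of $z\mapsto\Phi(z,z/\ell)$ in each $B+T$ with $|T/\ell-k_0|<\eta'$. There are at least $\gamma\ell$ such $T$. If $\eta'$ is small, the corresponding numbers $c-z^2/\ell^2$ are distinct non-real eigenvalues with positive real part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
In case (1) the matrix $X$ is block triangular in the given basis, so $E$ is the product of the determinants for the diagonal blocks. Each block is a symmetric problem with a positive definite diffusion matrix. The three counts are orders of vanishing of $E$, so they are additive, and Morse's theorem for the blocks gives the result.

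In case (2), Lemma \ref{lem:jordan} provides an $M\in\cJ$ with a non-real eigenvalue. Adding a multiple of $I$, we may assume $M$ is invertible. Since $\Delta$ is a polynomial in $D$, the matrix $R=\epsilon\Delta M\Delta$ lies in $\cJ$. Take $V$ from Lemma \ref{lem:control} and extend it by $2I$. Then
\[
(X,X')(L_1,0)=(0,I),\qquad (X,X')(L_1,1)=(\epsilon\Delta M\Delta^{-1},I).
\]
For both $V$ and $V-I$, all conjugate points have finite multiplicity. This follows from analyticity on either side of $L_1$, and from these formulas at $L_1$.

We have $\epsilon^{-n}\Phi(\epsilon z,1)\to\det(M+zI)$ locally uniformly as $\epsilon\to0$. Fix $\epsilon>0$ small enough that $\Phi(\cdot,1)$ has an isolated non-real zero.

The conjugate points of $V$ beyond $L_1$ are the zeros of $\det\sin(\sqrt2(x-L_1)\Delta)$. Hence $\Nc=\tau\sqrt2\,\ell/\pi+O(1)=\Nun+o(\ell)$, and Lemma \ref{lem:tail}(1) gives the first inequality. For $V-I$ we have $c=1$ and the same function $\Phi$, so Lemma \ref{lem:tail}(2) gives the second.
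\end{proof}

\section{Further examples: prescribing the three counts}\label{sec:ex}

We finish by showing that, without restrictions on $V$, the counts satisfy no relation other than the parity contained in \eqref{new}. Call a potential \emph{nondegenerate} if $\cL$ has no eigenvalue on the imaginary axis and all conjugate points and positive eigenvalues are simple.

\begin{theorem}\label{thm:parity}
Fix $n\ge2$, $D$ and $L$. A triple of nonnegative integers equals $(\Nc,N_+,\Nun)$ for some smooth nondegenerate potential if and only if $N_+\le\Nun$ and $\Nc\equiv N_+\equiv\Nun\pmod2$.
\end{theorem}

In particular, there are stable systems with arbitrarily many conjugate points even when $D=I$, where the Turing mechanism is not available.

\begin{lemma}\label{lem:glue}
For fixed $D$, the triples realized by smooth nondegenerate potentials are closed under addition.
\end{lemma}

\begin{proof}
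Take two such potentials on $[0,L_1]$ and $[0,L_2]$, with matrix solutions $X_1$ and $X_2$. Rescale one of them so that they have no common positive eigenvalue. Concatenate them and insert the point barrier $-\beta D\,\delta_{L_1}$, across which $X'$ jumps by $\beta X$. For $h\ge0$,
\[
X(L_1+h)=\big(Y_2(h)+\beta X_2(h)\big)X_1(L_1)+X_2(h)X_1'(L_1),
\]
where $Y_2$ solves the second equation with $Y_2(0)=I$ and $Y_2'(0)=0$.

As $\beta\to+\infty$, the function $\beta^{-n}E(L_1+L_2,\cdot)$ converges locally uniformly to the product of the two characteristic determinants. The barrier is symmetric and nonpositive, so the eigenvalues with $\Re\lambda\ge0$ remain bounded. By Hurwitz's theorem $\Nun$ is additive for large $\beta$. So is $N_+$, because simple real zeros stay real.

At $\lambda=0$ we have $X(L_1+h)X_1(L_1)^{-1}=(1+\beta h)(I+O(h))$, uniformly in $\beta$. So there is no conjugate point with $0\le h\le h_0$, for some fixed $h_0>0$. For $h\ge h_0$ we have $\beta^{-1}X(L_1+h)\to X_2(h)X_1(L_1)$ in $C^1$. Thus $\Nc$ is additive too.

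Finally, replace the delta function by a narrow nonnegative bump and smooth the jump in the potential. Then $X$ changes uniformly little for bounded $\lambda$, as does $X'$ away from $L_1$, and the eigenvalue bound persists. The counts and nondegeneracy are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
By \eqref{sides}, the sign of $E(L,0)$ is both $(-1)^{\Nc}$ and $(-1)^{N_+}$. Non-real eigenvalues come in pairs, so the conditions are necessary. For sufficiency we may ignore the length, by rescaling, and assume $n=2$, by extending $V$ by zero.

Suppose first that $d_1\ne d_2$. For a constant potential on $[0,\pi]$, the spectrum consists of the eigenvalues of $V-k^2D$ for $k\ge1$. The conjugate points are the numbers $k\pi/\sqrt t$, where $t$ is a positive eigenvalue of $D^{-1}V$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $M$ have eigenvalues $2$ and $3$ and satisfy $\tr(DM)<0$, which is possible because $d_1\ne d_2$. The trace and determinant of $V-k^2D$ give the following nondegenerate examples:
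\[
\begin{array}{l|c}
V&(\Nc,N_+,\Nun)\\ \hline
\diag(2d_1,0)&(1,1,1)\\
DM&(2,0,0)\\
2D+\beta J,\quad 0<2\beta<|d_1-d_2|&(0,2,2)\\
2D+\beta J,\quad 2\beta>|d_1-d_2|&(0,0,2)
\end{array}
\]
Together with $V=0$ and Lemma \ref{lem:glue}, these yield every admissible triple.

Now let $D=dI$. We simulate unequal diffusion by homogenization. Take a smooth nondegenerate $V_0$ realizing the triple for the diffusion matrix $\diag(d/2,d)$. With $B=\diag(2,1)V_0$, its eigenvalue problem is
\begin{equation}\label{target}
Dw''+Bw=\lambda\diag(2,1)w .
\end{equation}
For smooth $\psi>0$ put $\Psi=\diag(\psi,1)$. The substitution $v=\Psi w$ turns
\begin{equation}\label{osc}
(D\Psi^2w')'+Bw=\lambda\Psi^2w
\end{equation}
into \eqref{evp} with $V=\Psi^{-1}B\Psi^{-1}-D\Psi''\Psi^{-1}$.

Let $I_\eta$ be the $\eta$-neighbourhood of $0$ and of the conjugate points of \eqref{target}. Let $m_\eta$ equal $1$ on $I_\eta$ and $2$ elsewhere. There is a smooth positive periodic function $\psi$ for which $\psi^{-2}$ has mean $1$ and $\psi^2$ has mean $2$. Making it oscillate rapidly off $I_\eta$, we obtain smooth functions $\psi_k$ that equal $1$ on $I_\eta$, lie between positive constants independent of $k$ and $\eta$, and satisfy $\psi_k^{-2}\rightharpoonup1$ and $\psi_k^2\rightharpoonup m_\eta$ weakly.

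In the variables $(w,D\Psi^2w')$, the coefficients of \eqref{osc} are bounded and converge weakly. By Gronwall's inequality and the Arzel\`a--Ascoli theorem, the solutions converge to those of $Dw''+Bw=\lambda\diag(m_\eta,1)w$, uniformly in $x$ and locally uniformly in $\lambda$. On $I_\eta$ the convergence of $w$ is in $C^1$. At $\lambda=0$ the limit equation is \eqref{target}, so for large $k$ the conjugate points are simple and have the required number.

As $\eta\to0$, the limiting characteristic determinant converges locally uniformly to that of \eqref{target}. Integration by parts in \eqref{osc} bounds the eigenvalues with $\Re\lambda\ge0$ independently of $k$ and $\eta$. Choosing $\eta$ small and then $k$ large, Hurwitz's theorem gives a nondegenerate potential with the required $N_+$ and $\Nun$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V.~I. Arnold, \emph{On a characteristic class entering into conditions of quantization}, Funkcional. Anal. i Prilo\v zen. \textbf{1} (1967), 1--14.

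\bibitem{B} T.~J. Baird, P.~Cornwell, G.~Cox, C.~Jones and R.~Marangell, \emph{Generalized Maslov indices for non-Hamiltonian systems}, SIAM J. Math. Anal. \textbf{54} (2022), 1623--1668; arXiv:2006.14517.

\bibitem{He} A.~D. Helfer, \emph{Conjugate points on spacelike geodesics or pseudo-self-adjoint Morse--Sturm--Liouville systems}, Pacific J. Math. \textbf{164} (1994), 321--350.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{H1} P.~Howard, \emph{Renormalized oscillation theory for regular linear non-Hamiltonian systems}, arXiv:2205.05516.

\bibitem{H2} P.~Howard, \emph{Oscillation theory and instability of nonlinear waves}, arXiv:2301.07146.

\bibitem{J} N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{JS} V.~Jurdjevic and H.~J. Sussmann, \emph{Control systems on Lie groups}, J. Differential Equations \textbf{12} (1972), 313--329.

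\bibitem{KKS} T.~Kapitula, P.~G. Kevrekidis and B.~Sandstede, \emph{Counting eigenvalues via the Krein signature in infinite-dimensional Hamiltonian systems}, Phys. D \textbf{195} (2004), 263--282.

\bibitem{K} A.~J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem{La} R.~E. Langer, \emph{On the zeros of exponential sums and integrals}, Bull. Amer. Math. Soc. \textbf{37} (1931), 213--239.

\bibitem{Morse} M.~Morse, \emph{The calculus of variations in the large}, Amer. Math. Soc., 1934.

\bibitem{MPP} M.~Musso, J.~Pejsachowicz and A.~Portaluri, \emph{A Morse index theorem for perturbed geodesics on semi-Riemannian manifolds}, Topol. Methods Nonlinear Anal. \textbf{25} (2005), 69--99.

\bibitem{N} M.~A. Naimark, \emph{Linear differential operators, Part I}, Ungar, 1967.

\bibitem{PT} P.~Piccione and D.~V. Tausk, \emph{On the distribution of conjugate points along semi-Riemannian geodesics}, Comm. Anal. Geom. \textbf{11} (2003), 33--48.

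\bibitem{PWY} A.~Portaluri, L.~Wu and R.~Yang, \emph{A generalized index theory for non-Hamiltonian system}, arXiv:2301.06900.

\end{thebibliography}

\end{document}
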